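\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Hierarchical Decoding with Near-Optimal Accuracy in Linear Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum error correction decoder must be both fast and accurate. For general quantum low-density parity-check (qLDPC) codes under weak noise, minimum-weight decoding was recently shown to take linear expected time. It ignores degeneracy, however, and can fail exponentially more often than the optimal maximum-likelihood (ML) decoder. In this paper, we remove that loss at the same asymptotic cost. We consider any bounded-degree detector error model with $n$ independent faults, each of probability at most $p$, where $p$ lies below a constant that depends only on the degree. We first show that the posterior distribution of the faults given the syndrome can be sampled exactly in $O(n)$ expected time. We then use this sampler as the second tier of a cascade. If the fault distance $d$ is at least logarithmic in $n$, the cascade's failure probability on every syndrome is at most $1+p^{d/400}$ times that of ML decoding. It takes $O(n)$ expected time sequentially, or $O(\log n)$ expected time in parallel. The results cover circuit-level depolarizing noise and need no geometric, expansion, or matching structure. We also show that deterministic exact ML decoding in expected polynomial time is impossible in this setting unless $\mathrm P=\mathrm{NP}$.
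\end{abstract}

\section{Introduction}
\label{sec:intro}
A fault-tolerant quantum computer relies on a classical decoder to turn syndrome data into logical corrections. The decoder has to match the rate at which the data arrive and answer before dependent operations stall. Any accuracy that it gives up for speed must be recovered with more qubits.

Hierarchical decoding addresses this tension by resolving common syndromes cheaply and escalating the rest~\cite{Delfosse}. Tang et al.~\cite{Tang} survey such designs. They stress that a cascade need not preserve accuracy, so its savings should be assessed at a matched logical error rate. The most demanding baseline for this comparison is maximum-likelihood (ML) decoding, which sums the probabilities of all errors in each logical class and selects the most probable class. No decoder is more accurate, but the problem is \#P-hard for general stabilizer codes~\cite{Iyer}.

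Earlier guarantees fall into two groups, summarized in Table~\ref{tab:prior}. The first concerns minimum-weight decoding. Gibney et al.~\cite{Gibney} solve it in near-linear time with high probability for color codes at vanishing noise rates. Zhao, Yuan, and Liu~\cite{Zhao} solve it for every qLDPC code below a constant noise rate, in linear expected sequential time and logarithmic expected parallel time. Theirs is the strongest general efficiency result we know of.

The second group accounts for degeneracy. Efficient exact algorithms exist for tree-structured concatenated codes~\cite{Poulin} and for surface codes with independent $X$ and $Z$ errors and perfect measurements~\cite{Bravyi,Bazzi}. Tobias, Breuckmann, and Placke~\cite{Worm} note that the problem is open even for the surface code once measurements are noisy. They sample errors in matchable models with a Markov chain and vote on the logical class. Their mixing bound depends on a defect susceptibility, whose typical size they estimate nonrigorously. Other recent work studies certified decoding~\cite{Certified} and near-optimal cluster decoders for the surface code~\cite{Cluster}. To our knowledge, no earlier decoder for general qLDPC codes is proved to come within even a constant factor of the ML error rate in expected polynomial time at constant noise.

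\begin{table*}[t]
\centering
\caption{Proved decoding guarantees. The last two rows require noise below a degree-dependent constant.}
\label{tab:prior}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}p{2.7cm}p{5.2cm}p{3.5cm}p{4.8cm}@{}}
\toprule
Decoder & Code and noise & Accuracy & Time \\
\midrule
Planar methods~\cite{Bravyi,Bazzi} & surface code, independent $X/Z$ errors, perfect measurements & exact ML & polynomial \\
Worm~\cite{Worm} & matchable models, independent faults & approximate ML & depends on defect susceptibility \\
Local search~\cite{Zhao} & any qLDPC code, local stochastic noise & minimum weight & expected $O(n)$; parallel $O(\log n)$ \\
Theorem~\ref{thm:cascade} & any bounded-degree model, independent faults, $n\le p^{-d/400}$ & within a factor $1+p^{d/400}$ of ML on every syndrome & expected $O(n)$; parallel $O(\log n)$ \\
\bottomrule
\end{tabular}
\end{table*}

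This paper makes three contributions. First, we give an exact posterior sampler with linear expected work. Second, we build from it a cascade that has the time bounds of~\cite{Zhao} and whose error rate, divided by the optimal one, tends to one exponentially fast in the distance. Third, we show that minimum-weight decoding can be exponentially less accurate, and that exact ML decoding remains hard in expected time.

The sampler treats differences between errors as a polymer model and truncates a recursion for ratios of partition functions, in the spirit of Weitz~\cite{Weitz}. Standard counting and sampling algorithms for such models need the weight of every connected configuration to decay exponentially with its size~\cite{HPR,BR,BCP}. This fails on ambiguous syndromes, which are the ones on which decoders differ. Similar rare regions have been handled in other disordered systems, such as random-field models~\cite{FI,RFIM}. Our new step is to remove a suitably chosen dense \emph{core} before each recursive call. A dense region is then paid for only once along any branch of the recursion, on an arbitrary bounded-degree graph.

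Section~\ref{sec:req} defines the requirements and states the results. Sections~\ref{sec:first} and~\ref{sec:second} construct the two tiers. Section~\ref{sec:cascade} combines them and compares the alternatives, and Section~\ref{sec:open} lists limitations and open problems.

\section{Decoder Requirements}
\label{sec:req}
This section fixes the noise model and the performance measures, and then states our guarantees.

\subsection{Detector Error Models}
Let $V$ be a set of $n$ faults. We identify subsets of $V$ with binary vectors, so $+$ is symmetric difference. Fault $i$ occurs independently with a known probability $p_i\in(0,p]$, and $E$ is the set of faults that occur. The ratios between the $p_i$ are unrestricted. The decoder receives $s=HE$ and predicts the logical class $\Lambda E$. Here $H$ is the binary detector matrix, without zero rows, and $\Lambda$ is a binary matrix with at most $n$ rows. We let $d$ be a known lower bound on the fault distance, so $Hy=0$ and $\Lambda y\ne0$ imply $|y|\ge d$.

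Two faults are \emph{adjacent} if they flip a common detector. Connected sets and components always refer to this graph, and $N[y]$ denotes $y$ together with its neighbors. Each fault flips at most $\Delta$ detectors and has at most $\Delta$ neighbors, where $\Delta\ge2$. We repeatedly use the fact that the faults of a set $y$ incident to a given detector all lie in one component of $y$. Hence, if $y$ does not flip a detector, none of its components does.

A qLDPC memory with standard bounded-depth syndrome extraction has constant $\Delta$ when detectors compare consecutive rounds. Circuit-level depolarizing noise is included, because a weak depolarizing channel is exactly a composition of independent Pauli faults~\cite{Chao}.

\subsection{Requirements and Guarantees}
We address the first three requirements of~\cite{Tang}.

\emph{(C1) Throughput}: we bound expected work, averaged over the noise and the decoder's randomness. Memory accesses, arithmetic on reals (including $\exp$ and $\ln$), and uniform random draws have unit cost.

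\emph{(C2) Latency}: we bound decoding time on a shared-memory parallel machine, with tables that depend only on the model prepared in advance. Readout, transport, and queueing are excluded.

\emph{(C3) Accuracy}: the smallest failure probability attainable on a syndrome $s$ is
\[
\rho(s)=1-\max_c\Pr(\Lambda E=c\mid s).
\]
The optimal logical error rate is $P_{\rm ML}=\mathbb E\,\rho(s)$. We seek multiplicative guarantees because $P_{\rm ML}$ is itself exponentially small.

Both theorems assume
\begin{equation}
p\le(2e\Delta)^{-12K},
\label{eq:noise}
\end{equation}
where $K$ is a sufficiently large absolute constant. We write $\eta$ for a quantity of order $\log\Delta/\log(1/p)$.

\begin{theorem}[Near-optimal cascade]
\label{thm:cascade}
Suppose $d\ge3$ and $n\le p^{-d/400}$. There is a randomized two-tier decoder with the following properties.
\begin{enumerate}
\item[(a)] On every syndrome $s$, it fails with probability at most $(1+p^{d/400})\rho(s)$. Its logical error rate is therefore at most $(1+p^{d/400})P_{\rm ML}$.
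\item[(b)] Its expected work is $\Delta^{O(1)}n$. The second tier runs with probability at most $4np^{d/16}$. Otherwise the output is exactly the ML class.
\item[(c)] A parallel variant satisfies (a) and takes expected time $\Delta^{O(1)}\log n$ on $\Delta^{O(1)}n^{1+\eta}$ processors.
\end{enumerate}
\end{theorem}

Under~\eqref{eq:noise}, the size condition holds whenever $d\ge\log_2n$. The next theorem needs no condition on the distance.

\begin{theorem}[Posterior inference]
\label{thm:posterior}
Given $s$, one can
\begin{enumerate}
\item[(a)] draw an exact sample from the law of $E$ given $s$, with expected work $\Delta^{O(1)}n$;
\item[(b)] deterministically compute all $n$ marginals $\Pr(v\in E\mid s)$ to additive error $\delta\in(0,1)$, with expected work $\Delta^{O(1)}n\delta^{-\eta}$;
\item[(c)] decode with failure probability at most $(1+\varepsilon)\rho(s)$, for any $\varepsilon\in(0,1]$, with expected work $\Delta^{O(1)}(n+|\Lambda|)/\varepsilon^2$, where $|\Lambda|$ counts nonzero entries.
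\end{enumerate}
\end{theorem}

All accuracy statements hold for every possible syndrome. Only the running time is averaged over syndromes.

\section{The Minimum-Weight Tier}
\label{sec:first}
The first tier finds a minimum-weight error and measures how dense it is near each fault. Linear expected time for the unweighted minimization, and the idea of finding large dense sets through smaller ones, are due to~\cite{Zhao}. We give a separate construction because we need arbitrary priors and a density bound at every fault.

\subsection{Local Density of Errors}
Set
\[
b=\ln(2e\Delta),\quad A=\tfrac1{12}\ln\tfrac1p,\quad \omega_i=\ln\tfrac{1-p_i}{p_i}.
\]
Then $A\ge Kb$ and $\omega_i\ge11A$. Constants hidden in $O(\cdot)$ are absolute and independent of $K$. We choose $K$ last, so that each of the finitely many bounds below of the form $e^{O(b(1+u/A))}$, with $u\ge0$, satisfies
\begin{equation}
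e^{O(b(1+u/A))}\le\Delta^{O(1)}e^{u/8}.
\label{eq:absorb}
\end{equation}
At most $(e\Delta)^{t-1}$ connected sets of size $t$ contain a given fault~\cite{BCKL}. They can be listed with work $e^{O(bt)}$ by enumerating walks of length $2(t-1)$.

Write $\omega(T)=\sum_{i\in T}\omega_i$ for the \emph{weight} of $T$, and $W_x(T)=\omega(x\cap T)$. With maxima taken over connected sets, define
\begin{align*}
M_v(x)&=\max_{T\ni v}\{W_x(T)-A(|T|-1)\},\\
Q_v&=\max_{T\ni v}\{2W_E(T)-\tfrac A4(|T|-1)\}.
\end{align*}
Both are nonnegative. The decoder computes $M_v(x)$, whereas $Q_v$ and $Q=\max_vQ_v$ appear only in the analysis. The next two lemmas are weighted forms of the cluster argument of~\cite{KP,Gottesman}.

\begin{lemma}
\label{lem:moment}
We have $\mathbb E\,e^{Q_v/4}\le4$. Consequently, for $u\ge0$,
\begin{equation}
\begin{split}
\Pr(Q>u)&\le4ne^{-u/4},\\
\mathbb E\big[e^{Q/8}\mathbf 1_{Q>u}\big]&\le4ne^{-u/8}.
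\end{split}
\label{eq:tail}
\end{equation}
\end{lemma}
\begin{proof}
Independence gives $\mathbb E\,e^{W_E(T)/2}\le\prod_{i\in T}(1+\sqrt{p_i})\le2^{|T|}$. Bounding the maximum by a sum,
\[
\mathbb E\,e^{Q_v/4}\le\sum_{t\ge1}(e\Delta)^{t-1}2^te^{-A(t-1)/16}\le4.
\]
Thus $\mathbb E\,e^{Q/4}\le4n$, which implies~\eqref{eq:tail}.
\end{proof}

\begin{lemma}
\label{lem:sparse}
Let $x$ be a minimum-weight solution of any subset of the equations $Hx=s$. For every connected $T\ni v$,
\[
W_x(T)\le Q_v+\tfrac A4(|T|-1).
\]
In particular, $M_v(x)\le Q_v$.
\end{lemma}
\begin{proof}
For each component $C$ of $x+E$, the set $x+C$ solves the same equations. Hence $W_x(C)\le W_E(C)$, and $11A|C|\le\omega(C)\le2W_E(C)$. Let $T'$ be the union of $T$ and the components that meet it. This set is connected, $W_x(T)\le W_E(T')$, and $|T'|\le|T|+2W_E(T')/(11A)$. Therefore
\[
W_x(T)-\tfrac A4(|T|-1)\le\tfrac{23}{22}W_E(T')-\tfrac A4(|T'|-1),
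\]
which is at most $Q_v$.
\end{proof}

Call a connected set $T$ \emph{heavy} for $x$ if $W_x(T)>A(|T|-1)$.

\begin{lemma}
\label{lem:split}
A heavy set $T$ with $|T|\ge3$ has a heavy proper subset $S$ with $|T|-1\le3(|S|-1)$.
\end{lemma}
\begin{proof}
Take a spanning tree of $T$. Each branch at a centroid holds at most two thirds of the edges. The branches can therefore be grouped into two edge-disjoint subtrees, each holding at least one third of the edges. Their vertex sets $S_1,S_2$ cover $T$, and $(|S_1|-1)+(|S_2|-1)=|T|-1$. One of them must be heavy.
\end{proof}

\subsection{Incremental Decoding}
\begin{lemma}
\label{lem:first}
A minimum-weight solution $x_0$ of $Hx=s$ and all values $M_v(x_0)$ can be computed with work at most $\Delta^{O(1)}\sum_ve^{Q_v/8}$.
\end{lemma}
\begin{proof}
Start from $x=\varnothing$ and impose the detector equations one at a time, keeping $x$ of minimum weight. Lemma~\ref{lem:sparse} then applies to every intermediate $x$.

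\emph{Maintaining the density bounds.} Store a family of connected sets, indexed by their members, together with their values $W_x$. Initially it contains all connected sets of size at most two. After each complete update of $x$, refresh the affected values and apply the following rule exhaustively. The first time a stored set $S$ is heavy, store every connected $T\supseteq S$ with $|T|-1\le3(|S|-1)$. By Lemma~\ref{lem:split} and induction on size, all currently heavy sets are stored. Thus $M_v(x)$ can be read from the stored sets containing $v$.

\emph{Imposing an equation.} Suppose $x$ violates the next equation, at detector $c$. Let $x'$ be a minimizer for the enlarged system. Exactly one component $y$ of $x+x'$ is incident to $c$. The union $y'$ of the other components flips none of the imposed detectors, so $\omega(x+y')\ge\omega(x)$. Since $y$ and $y'$ are disjoint, $\omega(x+y)\le\omega(x')$. It therefore suffices to search over connected sets $y$ that flip $c$ and no earlier detector.

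Let $\mu$ be the largest $M_v(x)$ among the faults of $c$. A candidate $y$ changes the weight by
\[
\omega(y)-2W_x(y)\ge9A|y|-2\mu.
\]
Enumerate candidates by increasing size. Stop when this lower bound exceeds the smallest change found, and apply the best candidate.

\emph{Work.} For an optimal candidate $y$ and any $v\in y$, Lemma~\ref{lem:sparse} gives
\[
11A|y|\le W_x(y)+W_{x+y}(y)\le2Q_v+\tfrac A2|y|.
\]
So $|y|\le Q_v/(5A)$, and the weight changes by at most $W_{x+y}(y)\le2Q_v$. The search at $c$ thus stops at size $O(1+Q_u/A)$, where $u$ maximizes $Q_u$ among the faults of $c$. Charge it to $u$. The size bound also shows that $x_v$ changes only for detectors with a fault within distance $Q_v/(5A)$ of $v$, hence at most $e^{O(b(1+Q_v/A))}$ times.

A set $T\ni v$ stored by the rule satisfies, at that moment,
\[
\tfrac A3(|T|-1)<W_x(T)\le Q_v+\tfrac A4(|T|-1),
\]
so $|T|-1<12Q_v/A$. Charge each application of the rule to a member of $S$, and each refresh to the fault that changed. The total charge to $v$ is $e^{O(b(1+Q_v/A))}$, and~\eqref{eq:absorb} completes the proof.
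\end{proof}

\section{The Posterior Tier}
\label{sec:second}
The second tier accounts for all errors consistent with the syndrome. Fix $s$ and $x_0$, and abbreviate $W=W_{x_0}$ and $M_v=M_v(x_0)$.

As in~\cite{Worm}, write a consistent error as $x_0+y$ with $Hy=0$. Its posterior probability is proportional to
\begin{equation}
w(y)=e^{2W(y)-\omega(y)},
\label{eq:w}
\end{equation}
which is multiplicative over disjoint sets. For $U\subseteq V$ and $v\in U$, let
\[
Z(U)=\sum_{y\subseteq U,\ Hy=0}w(y),\qquad R(U,v)=\frac{Z(U\setminus\{v\})}{Z(U)}.
\]
Let $\nu_U$ be the distribution $w(y)/Z(U)$ on the sets in this sum. Then $R(U,v)\in(0,1]$ is the probability that a sample from $\nu_U$ avoids $v$. Our task is to sample from $\nu_V$.

\subsection{Recursion on Dense Cores}
Define the remaining density at $v$ by
\[
M(U,v)=\max_{T\ni v}\{W(T\cap U)-A(|T|-1)\}.
\]
Here $T$ ranges over connected subsets of the whole of $V$, so $0\le M(U,v)\le M_v$. The \emph{core} of $(U,v)$ is the connected set $S\subseteq V$ containing $v$ that maximizes
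\[
W(S\cap U)-2A(|S|-1),
\]
with ties broken by a fixed order. The penalty is twice that in $M(U,v)$, which is why removing the core lowers the remaining density. Put $z=W(S\cap U)$.

Let $\mathcal Y$ consist of the sets $y\subseteq U$ with $Hy=0$ all of whose components meet $S$, including $y=\varnothing$. Every set counted by $Z(U)$ splits uniquely into some $y\in\mathcal Y$ and a zero-syndrome subset of $U\setminus(S\cup N[y])$, and every such pair occurs. Under $\nu_U$, the first part therefore has probability proportional to
\[
a(y)=w(y)\,\frac{Z(U\setminus(S\cup N[y]))}{Z(U\setminus S)}.
\]
Given $y$, the second part has law $\nu_{U\setminus(S\cup N[y])}$.

List $(N[y]\cap U)\setminus S$ as $u_1,\dots,u_r$, and set $U_j=U\setminus(S\cup\{u_1,\dots,u_{j-1}\})$. Telescoping, and using $v\in S$, we obtain
\begin{equation}
\begin{split}
a(y)&=w(y)\prod_{j=1}^rR(U_j,u_j),\\
R(U,v)&=\frac{\sum_{y\in\mathcal Y,\ v\notin y}a(y)}{\sum_{y\in\mathcal Y}a(y)}.
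\end{split}
\label{eq:rec}
\end{equation}
The term $a(\varnothing)=1$ requires no recursive call.

\begin{lemma}
\label{lem:core}
Let $M=M(U,v)$, and let $y\in\mathcal Y$ have size $\ell\ge1$. Then
\begin{enumerate}
\item[(a)] $2A(|S|-1)\le z\le2M$;
\item[(b)] $w(y)\le e^{2z-7A\ell}$;
\item[(c)] $\mathcal Y$ has at most $e^{bz/(2A)+2b\ell}$ members of size $\ell$, and $r\le e^{b\ell}$;
\item[(d)] $M(U_j,u_j)\le M-z/2+A\ell$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Comparing $S$ with $\{v\}$ gives the first inequality. Then $M\ge z-A(|S|-1)\ge z/2$.

(b) The set $S\cup y$ is connected. The choice of $S$ gives $W(y)\le W((S\cup y)\cap U)\le z+2A\ell$. Insert this and $\omega(y)\ge11A\ell$ into~\eqref{eq:w}.

(c) Choose the connected set $S\cup y$, and then its subset $y$. The number of choices is at most
\[
\sum_{t\le|S|+\ell}(e\Delta)^{t-1}2^t\le e^{b(|S|+\ell)},
\]
and $|S|\le z/(2A)+\ell$ by (a). Also $r\le(\Delta+1)\ell\le e^{b\ell}$.

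(d) Let $T\ni u_j$ attain $M(U_j,u_j)$. Since $u_j\in N[y]$, the set $T^*=S\cup y\cup T$ is connected and contains $v$. Since $y$ meets $S$,
\[
|T^*|-1\le(|S|-1)+\ell+(|T|-1).
\]
Since $U_j\subseteq U\setminus S$, we have $W(T^*\cap U)\ge z+W(T\cap U_j)$. Hence
\[
M\ge z-A(|S|-1)-A\ell+M(U_j,u_j),
\]
and (a) finishes the proof.
\end{proof}

\subsection{Truncation Error and Work}
We evaluate~\eqref{eq:rec} with an integer budget $L$. Set $\tilde R_0(U,v)=1$. For $L\ge1$, put
\[
\tilde a(y)=w(y)\prod_{j=1}^r\tilde R_{L-|y|}(U_j,u_j)\quad\text{if }|y|\le L,
\]
and $\tilde a(y)=0$ otherwise. Define $\tilde R_L(U,v)\in[0,1]$ by the second line of~\eqref{eq:rec}, with $\tilde a$ in place of $a$.

\begin{lemma}
\label{lem:trunc}
For $L\ge0$,
\[
|R(U,v)-\tilde R_L(U,v)|\le e^{5M(U,v)-AL}.
\]
For $L\ge1$, the same bound holds for the total variation distance between the normalizations of $a$ and $\tilde a$. Given $M_v$, computing $\tilde a$ and $\tilde R_L$ takes work $e^{O(b(1+M_v/A+L))}$.
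\end{lemma}
\begin{proof}
\emph{Error.} Write $M=M(U,v)$ and induct on $L$. The case $L=0$ holds because $M\ge0$. Let $L\ge1$ and $|y|=\ell\ge1$. We claim that
\[
|a(y)-\tilde a(y)|\le w(y)\,e^{b\ell}\,e^{5(M-z/2+A\ell)-A(L-\ell)}.
\]
For $\ell\le L$, two products of numbers in $[0,1]$ differ by at most the sum of the differences of their factors. The claim then follows from induction and Lemma~\ref{lem:core}(c,d). For $\ell>L$, the left side is at most $w(y)$, and both exponentials are at least one because $M\ge z/2$.

Summing with Lemma~\ref{lem:core}(b,c) gives
\begin{align*}
\|a-\tilde a\|_1&\le e^{5M-AL}\,e^{(\frac b{2A}+2-\frac52)z}\sum_{\ell\ge1}e^{(3b-A)\ell}\\
&\le e^{5M-AL}.
\end{align*}
For an event $B\subseteq\mathcal Y$ with complement $B'$, the two normalized probabilities differ by
\[
\frac{|(a(B)-\tilde a(B))\,\tilde a(B')-(a(B')-\tilde a(B'))\,\tilde a(B)|}{a(\mathcal Y)\,\tilde a(\mathcal Y)}.
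\]
This is at most $\|a-\tilde a\|_1$, since $a(\mathcal Y)\ge1$. Taking $B=\{y:v\notin y\}$ closes the induction.

\emph{Work.} The recursion makes at most $e^{bM/A+5bL}$ calls. This is clear for $L=0$. For $L\ge1$, induction and Lemma~\ref{lem:core}(c,d) bound the number of calls by
\begin{align*}
&1+\sum_{\ell=1}^Le^{\frac{bz}{2A}+3b\ell}\,e^{\frac bA(M-z/2+A\ell)+5b(L-\ell)}\\
&\quad\le1+e^{bM/A+5bL}\sum_{\ell\ge1}e^{-b\ell}\le e^{bM/A+5bL}.
\end{align*}
By Lemma~\ref{lem:core}(d), every call has remaining density at most $M_v+AL$. By Lemma~\ref{lem:core}(a), its core has size at most $1+M_v/A+L$. The algorithm knows this bound, so each call can find its core and list the required members of $\mathcal Y$ exhaustively, with work $e^{O(b(1+M_v/A+L))}$. The set $U$ is kept in one array, and deletions are undone on return.
\end{proof}

\subsection{Exact Sampling and Soft Outputs}
We turn these approximations into exact samples by refining them only when the random draw requires it, as in the series method for random variates~\cite{Devroye}.

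\begin{proof}[Proof of Theorem~\ref{thm:posterior}(a,b)]
Run the first tier and set $U=V$. While $U\ne\varnothing$, take its first element $v$, draw $y\in\mathcal Y$ with probability proportional to $a(y)$, and delete $S\cup N[y]$ from $U$. By the splitting described before~\eqref{eq:rec}, the union $Y$ of the drawn sets has law $\nu_V$. Output $x_0+Y$. Each fault serves as $v$ at most once.

To make one draw, order $\mathcal Y$ by size and then lexicographically. The normalized weights $a$ divide $[0,1]$ into consecutive intervals. Draw a uniform $\xi\in[0,1]$. At stage $j=1,2,\dots$, compute the corresponding intervals for $\tilde a$ with budget $L_j=\lceil5M_v/A\rceil+j$. By Lemma~\ref{lem:trunc}, every endpoint is within $e^{-Aj}$ of its true position. If $\xi$ lies in the approximate interval of $y$, farther than $e^{-Aj}$ from both ends, return $y$. In that case $\xi$ also lies in the true interval of $y$.

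Stage $j$ costs $e^{O(b(1+M_v/A+j))}$ and has at most that many nonempty intervals. It is therefore inconclusive for a set of $\xi$ of measure at most $e^{-Aj}e^{O(b(1+M_v/A+j))}$. For large $K$ this tends to zero, so the draw terminates almost surely and is exact. Its expected work is at most
\[
\sum_{j\ge1}e^{-A(j-1)}e^{O(b(1+M_v/A+j))}=e^{O(b(1+M_v/A))}.
\]
This bound holds for every $U$. Given $s$, the expected work for a whole sample is thus at most
\begin{equation}
\Delta^{O(1)}\sum_ve^{M_v/8}\le\Delta^{O(1)}\sum_ve^{Q_v/8}.
\label{eq:samplecost}
\end{equation}
Lemmas~\ref{lem:moment} and~\ref{lem:first} now give (a).

For (b), the marginal of $v$ is $R(V,v)$ if $v\in x_0$ and $1-R(V,v)$ otherwise. Use Lemma~\ref{lem:trunc} with $L=\lceil(5M_v+\ln(1/\delta))/A\rceil$. The work at $v$ is at most $\Delta^{O(1)}e^{Q_v/8}\delta^{-O(b/A)}$, and Lemma~\ref{lem:moment} applies again.
\end{proof}

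\subsection{From Samples to Logical Decisions}
The decoder takes a vote among sampled classes, as in~\cite{Worm}. The following bound makes the resulting loss multiplicative, however many classes there are.

\begin{lemma}
\label{lem:vote}
A most frequent class among $J\ge4$ independent posterior samples is wrong with probability at most $(1+8/\sqrt J)\rho(s)$, conditional on $s$.
\end{lemma}
\begin{proof}
Let $\pi$ be the posterior law of the class and $c^*$ a maximizer. Let $\hat\pi$ and $\hat c$ be their empirical counterparts, and write $\rho=\rho(s)$. The samples are independent of $E$ given $s$, so the failure probability is $\rho+\mathbb E[\pi(c^*)-\pi(\hat c)]$.

Suppose $\rho\le1/4$. The event $\hat c\ne c^*$ requires at least $J/2$ samples outside $c^*$. Chebyshev's inequality bounds its probability by $J\rho/(J/4)^2=16\rho/J\le8\rho/\sqrt J$.

Suppose $\rho>1/4$. We have $\pi(c^*)-\pi(\hat c)\le2\|\hat\pi-\pi\|_2$ and $\mathbb E\|\hat\pi-\pi\|_2^2\le1/J$. The excess is thus at most $2/\sqrt J\le8\rho/\sqrt J$.
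\end{proof}

Taking $J=\lceil64/\varepsilon^2\rceil$ proves Theorem~\ref{thm:posterior}(c), since each class can be computed and tallied in a binary trie with work $O(n+|\Lambda|)$.

\section{The Cascade and Its Execution}
\label{sec:cascade}
We now assume the hypotheses of Theorem~\ref{thm:cascade} and set
\[
\varepsilon=p^{d/400}=e^{-0.03Ad},
\]
so that $n\le1/\varepsilon$. Voting to this accuracy takes exponentially many samples. A certificate makes the vote rare enough that its expected cost is negligible.

\subsection{Certified Gating}
\begin{lemma}
\label{lem:cert}
Suppose $Hx=s$ and $W_x(T)\le4A|T|$ for every connected $T$ with $|T|\ge d$. Then $\Lambda x$ is the unique ML class.
\end{lemma}
\begin{proof}
If $\Lambda E\ne\Lambda x$, some component $T$ of $x+E$ has $HT=0$ and $\Lambda T\ne0$, and hence $|T|\ge d$. Fix such a set $T$. The map $E\mapsto E+T$ is injective and preserves the syndrome. When $T$ is a component of $x+E$, it divides the probability of $E$ by $e^{2W_x(T)-\omega(T)}\le e^{-3A|T|}$. The posterior probability that $T$ is a component is therefore at most $e^{-3A|T|}$, and
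\[
\Pr(\Lambda E\ne\Lambda x\mid s)\le n\sum_{\ell\ge d}e^{(b-3A)\ell}<\tfrac12.\qedhere
\]
\end{proof}

The cascade has three steps.
\begin{enumerate}
\item Compute $x_0$ and all $M_v$ by Lemma~\ref{lem:first}.
\item If $\max_vM_v\le3Ad$, output $\Lambda x_0$.
\item Otherwise draw $\lceil64/\varepsilon^2\rceil$ posterior samples and output a most frequent class.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}(a,b)]
When step 2 accepts, $W(T)\le3Ad+A|T|\le4A|T|$ for all connected $T$ with $|T|\ge d$. The output is then the ML class by Lemma~\ref{lem:cert}. Otherwise Lemma~\ref{lem:vote} applies. This proves (a).

Step 1 has expected work $\Delta^{O(1)}n$ by Lemmas~\ref{lem:moment} and~\ref{lem:first}. In step 2, the class is reported through its representative correction $x_0$, so $\Lambda$ need not be applied. By Lemma~\ref{lem:sparse}, step 3 requires $Q>3Ad$, which has probability at most $4ne^{-3Ad/4}=4np^{d/16}$. Computing one class costs $O(n^2)$. By~\eqref{eq:samplecost} and~\eqref{eq:tail}, step 3 contributes expected work at most
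\begin{equation}
\Delta^{O(1)}\varepsilon^{-2}n^2\cdot4ne^{-3Ad/8}\le\Delta^{O(1)}\varepsilon^7,
\label{eq:rare}
\end{equation}
because $n\le1/\varepsilon$ and $e^{-3Ad/8}=\varepsilon^{12.5}$.
\end{proof}

\subsection{Parallel Execution}
To reduce latency, we place a parallel stage before the cascade. It adapts the local comparison procedure of~\cite{Zhao} to weighted binary faults. Lemma~\ref{lem:cert} then certifies its output as ML.

\begin{proof}[Proof of Theorem~\ref{thm:cascade}(c)]
Let $q=1+\lceil22\ln n/A\rceil$. Then $q\le1+\lceil0.66d\rceil\le d$. Order subsets of $V$ by weight, breaking ties lexicographically on indicator vectors, and denote this order by $\prec$. Let $x^*$ be the least solution of $Hx=s$.

For connected $D$ with $|D|\le q$ and $\alpha\subseteq D$, define a predicate $P(D,\alpha)$. If $HD=0$ or $|D|=q$, it holds exactly when $\alpha\prec D\setminus\alpha$. Otherwise, let $c$ be the first detector flipped by $D$, and let $F$ be its faults outside $D$. Then $P(D,\alpha)$ holds exactly when some $\beta\subseteq F$ satisfies $(H(\alpha\cup\beta))_c=s_c$ and
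\[
P\big(D\cup\{u\},\,\alpha\cup(\beta\cap\{u\})\big)\quad\text{for all }u\in F.
\]
We use two properties, both proved by downward induction on $|D|$.

First, $P(D,\alpha)$ and $P(D,D\setminus\alpha)$ never both hold. This is clear in the terminal cases. Otherwise their witnesses would have different parities and so differ at some $u$, giving complementary true predicates on $D\cup\{u\}$.

Second, if $x^*$ has no heavy set of size at least $q$, then $P(D,x^*\cap D)$ always holds. For $HD=0$, this is the minimality of $x^*$. For $|D|=q$, it follows from $W_{x^*}(D)\le Aq<\omega(D)/2$. Otherwise take $\beta=x^*\cap F$.

The parallel stage computes $x=\{v:P(\{v\},\{v\})\}$. It outputs the correction $x$ if $Hx=s$ and no connected set of size in $[q,3q]$ is heavy for $x$. Otherwise it runs the sequential cascade. If the test passes, Lemma~\ref{lem:split} excludes all heavy sets of size at least $q$, so $\Lambda x$ is the ML class by Lemma~\ref{lem:cert}. Thus (a) is preserved.

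Each predicate has at most $2\Delta$ children. It can be evaluated from them in $O(\Delta)$ steps, by recording the permitted values at each $u$ and checking whether the required parity is attainable. The evaluation and the test therefore take time $O(\Delta q+\log n)$ on $ne^{O(bq)}=\Delta^{O(1)}n^{1+O(b/A)}$ processors.

If $Q\le3A(q-1)/4$, Lemma~\ref{lem:sparse} shows that $x^*$ has no heavy set of size at least $q$. The two properties then give $x=x^*$, and the test passes. By Lemma~\ref{lem:first}, \eqref{eq:tail}, and~\eqref{eq:rare}, the fallback adds expected time at most
\[
\Delta^{O(1)}\big(n^2e^{-3A(q-1)/32}+\varepsilon^7\big)=\Delta^{O(1)}.\qedhere
\]
\end{proof}

By~\eqref{eq:tail}, the fallback occurs with probability at most $4n^{-3}$. On all other syndromes, decoding meets a fixed logarithmic deadline.

\subsection{Comparing Design Options}
Two alternatives to the cascade are to stop at the minimum-weight tier or to demand exact ML decoding. The first can lose an exponential factor in accuracy, and the second is intractable.

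Both examples use a \emph{chain} of $d$ links, each a set of faults. A detector compares the parities of each pair of consecutive links, and $\Lambda$ is the parity of the first link. The fault distance is $d$. The syndrome determines the link parities up to complementing all of them.

\begin{proposition}
For $\Delta=1536$, any fixed $p$ satisfying~\eqref{eq:noise}, and all large odd $d$, there is a model with uniform priors that satisfies the hypotheses of Theorem~\ref{thm:cascade} and on which every minimum-weight decoder has error rate at least $2^d\sqrt p\,P_{\rm ML}$.
\end{proposition}
\begin{proof}
Let $d=2h+1$. Give $h+1$ links 512 faults each, and the others one fault each. A large link has odd parity with probability $\theta\ge512p(1-p)^{511}\ge256p$. Minimum-weight decoding selects the pattern with fewer odd links. It fails whenever all large links are odd, which has probability $\theta^{h+1}$.

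There are $2^{2h}$ pairs of complementary patterns. Bounding the smaller probability in each pair by the geometric mean gives $P_{\rm ML}\le2^{2h}\theta^{(h+1)/2}p^{h/2}$. The ratio of error rates is thus at least $4^{-h}\sqrt\theta\,(\theta/p)^{h/2}\ge16\sqrt p\,4^h$.
\end{proof}

\begin{proposition}
Fix $\Delta=9$ and a rational $p$ satisfying~\eqref{eq:noise}. Unless $\mathrm P=\mathrm{NP}$, no deterministic algorithm returns an ML class on every syndrome, in expected time polynomial in the input length, for all models with rational priors that satisfy the hypotheses of Theorem~\ref{thm:cascade}.
\end{proposition}
\begin{proof}
Three-dimensional matching is NP-complete even when every element lies in at most three triples~\cite{GJ}. Given an instance with $3h$ elements, build a gadget with one detector per element. Each triple is a fault that flips its three element detectors. Add faults $g_1,\dots,g_{3h}$, where $g_j$ flips element detector $j$, and detectors that compare $g_j$ with $g_{j+1}$. Give each of the $m$ gadget faults odds $\tau=2^{-m-3}p$.

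When no gadget detector fires, either none or all of the $g_j$ occur. Let $G_0$ and $G_1$ be the sums of $\tau^{|y|}$ over the gadget patterns $y$ of these two kinds. Then $1\le G_0\le2$. A pattern of the second kind has at least $4h$ faults, with equality exactly for a perfect matching. Hence $\kappa=G_1/G_0$ is at least $\tau^{4h}/2$ if a perfect matching exists, and at most $2^m\tau^{4h+1}\le\tau^{4h}/8$ otherwise.

Take a chain of even length $d=\Theta(\log m)$, long enough for the hypotheses of Theorem~\ref{thm:cascade}, with one fault of probability $p$ per link. Add $g_1$ to the first link. Add to the last link a new fault of odds $\sigma=\tau^{4h}/4$. Let $s^*$ be the syndrome in which only the middle detector of the chain fires. Its two classes correspond to the left half or the right half of the links being odd. With $\lambda=p/(1-p)$, their likelihood ratio is $f(\kappa)/f(\sigma)$, where $f(t)=(\lambda+t)/(1+\lambda t)$ is strictly increasing. The ML class therefore decides the instance.

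Finally, $\Pr(s^*)\ge p^d/2=m^{-O(1)}$. An algorithm with polynomial expected time must then take polynomial time on $s^*$.
\end{proof}

\section{Challenges and Open Problems}
\label{sec:open}
The results are asymptotic, and we report no simulations or hardware measurements.

\emph{Noise threshold.}
We have not optimized $K$. The bound~\eqref{eq:noise} is far below experimental error rates and below the explicit threshold proved for minimum-weight decoding in~\cite{Zhao}. It remains open how far efficient posterior sampling extends toward the ML threshold for particular code families.

\emph{Noise model.}
ML decoding is defined relative to a known distribution, and our analysis uses independent faults. The minimum-weight guarantee of~\cite{Zhao} needs only local stochastic noise. Correlated faults and miscalibrated priors require further work.

\emph{Streaming and hardware cost.}
We decode a complete syndrome record. A windowed version would have to preserve the multiplicative guarantee while committing corrections early. We also do not bound transmission bandwidth or hardware cost, the other two requirements of~\cite{Tang}.

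\emph{Soft information across code layers.}
Theorem~\ref{thm:posterior} supplies samples and marginals with additive error. An outer decoder in a concatenated code may need the very small probabilities of competing inner classes to relative precision, which we do not provide.

\section{Conclusion}
Below a constant noise rate, accounting for degeneracy does not increase the asymptotic expected time needed to decode a sparse detector error model. Its posterior can be sampled exactly with linear expected work. When the distance is at least logarithmic, placing this sampler behind a certified minimum-weight tier gives a failure probability within a factor $1+p^{d/400}$ of the optimum on every syndrome, in linear expected sequential time or logarithmic expected parallel time.

\end{document}
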